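\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio={1:1,1:1},totalwidth=400pt,totalheight=600pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lems}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short computation of the two-cocycles \\ of free nilpotent groups of class $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Omland's theorem, which describes the two-cocycles of the free nilpotent group of class $2$ and rank $n$, up to similarity, by an explicit formula with $\frac13(n+1)n(n-1)$ parameters. The parameters are read off from a two-cocycle as commutators in the associated central extension. One polynomial identity shows that they take all values, and lifting the generators shows that they determine the similarity class. The proof needs no induction on the rank, no homology theory, and no basis theorem for commutators.
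\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2010 \emph{Mathematics Subject Classification}: Primary 20J06; Secondary 20C25, 20F18, 46L05.}
\footnotetext{\emph{Key words and phrases}: two-cocycle, free nilpotent group, central extension, representation group.}}

\section*{Introduction}

The smallest nonabelian example of a free nilpotent group is the discrete Heisenberg group, which has two generators with a central commutator. In her work on its projective representations, Packer showed that its two-cocycles with values in the circle group $\T$ depend, up to similarity, on two parameters \cite[Proposition~1.1]{Packer}.

Omland \cite[Theorem~2.6]{Omland} extended this to the free nilpotent group $G(n)$ of class $2$ and any rank $n\geq2$. He proved that
\[
H^2(G(n),\T)\cong\T^{\frac13(n+1)n(n-1)}
\]
and wrote down a two-cocycle in each class, which is the starting point for his study of the twisted group $C^*$-algebras of $G(n)$. His proof is an induction on $n$. At each step the group is split as a semidirect product, and the functional equations supplied by a theorem of Mackey \cite{Mackey} are solved in a sequence of six lemmas.

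There are other approaches, which rest on more theory. Hopf's formula identifies $H_2(G(n),\Z)$ with the third lower central quotient of a free group, and this quotient is known by Witt's theorem; see \cite[Proposition~2.1]{Szymik}. After dualizing one obtains the cohomology group, but no formula. Explicit integer-valued two-cocycles are provided by triple Massey products. Nosaka \cite[Section~3]{Nosaka}, whose account of this classical fact is the closest to the present work, shows that suitable ones form a basis by combining the computation just mentioned with results of Chen, Fox, and Lyndon \cite{CFL} on the Magnus expansion. Dekimpe, Hartl, and Wauters \cite{DHW} treat all finitely generated torsion-free groups of class $2$, with coefficients in $\Z^m$, using polynomial cohomology and the Poincar\'e-Birkhoff-Witt theorem.

In this paper we prove Omland's theorem, including the formula, from the definitions alone. Instead of solving for the most general two-cocycle, we attach $\frac13(n+1)n(n-1)$ invariants to a given one. The formula shows that these invariants can be prescribed freely. If they are all trivial, then lifts of the generators satisfy the defining relations of $G(n)$, so the associated central extension splits. Thus neither the size of the cohomology group nor any independence of commutators has to be known beforehand.

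The contribution lies in this arrangement, since the ingredients are familiar. The two-cocycles $c_{ijk}$ below are the Massey product cocycles of \cite[Lemma~3.1]{Nosaka}. Splitting an extension by lifting generators is the idea behind Hopf's formula. The invariants, and the Jacobi relation among them, appear in \cite[Section~3]{Omland}, where the fact that they determine the similarity class is deduced from the theorem. We prove that fact first.

Section~\ref{groups} sets up coordinates on $G(n)$, and Section~\ref{cocycles} contains the theorem and its proof. In Section~\ref{representation} we note that the same lemmas identify the representation group of $G(n)$ constructed in \cite{Omland} with the free nilpotent group of class $3$.

\section{The groups \texorpdfstring{$G(n)$}{G(n)} and their coordinates}\label{groups}

Fix $n\geq2$. All indices lie in $\{1,\dotsc,n\}$, and $[x,y]=xyx^{-1}y^{-1}$. The free nilpotent group of class $2$ and rank $n$ is
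\begin{equation}\label{presentation}
G(n)=\big\langle u_1,\dotsc,u_n : [u_i,[u_j,u_k]]=1 \text{ for all } i \text{ and all } j<k\big\rangle.
\end{equation}
The elements $v_{jk}=[u_j,u_k]$, $j<k$, are central, so every $r\in G(n)$ can be written as
\begin{equation}\label{normal-form}
r=\Big(\prod_{j<k}v_{jk}^{r_{jk}}\Big)u_n^{r_n}\dotsm u_1^{r_1}
\end{equation}
with integers $r_i$ and $r_{jk}$. These coordinates are unique, and
\begin{equation}\label{product}
(rs)_i=r_i+s_i,\qquad (rs)_{jk}=r_{jk}+s_{jk}+r_js_k.
\end{equation}
Indeed, \eqref{product} makes the set of integer tuples $((r_i),(r_{jk})_{j<k})$ into a group, in which the commutator of the $j$'th and $k$'th unit vectors is the central $jk$'th unit vector. Hence $G(n)$ maps to this group by sending $u_i$ to the $i$'th unit vector, and the word \eqref{normal-form} is sent to its tuple of exponents.

It is convenient to have $r_{jk}$ defined for \emph{all} pairs of indices, so we put
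\[
r_{jj}=\tfrac12r_j(r_j-1),\qquad r_{kj}=r_jr_k-r_{jk}\quad\text{for } j<k.
\]
Then \eqref{product} holds for all pairs, because
\begin{align*}
(rs)_{jj}&=\tfrac12(r_j+s_j)(r_j+s_j-1)=r_{jj}+s_{jj}+r_js_j,\\
(rs)_{kj}&=(r_j+s_j)(r_k+s_k)-r_{jk}-s_{jk}-r_js_k=r_{kj}+s_{kj}+r_ks_j.
\end{align*}

\section{The two-cocycles of \texorpdfstring{$G(n)$}{G(n)}}\label{cocycles}

A \emph{two-cocycle} of a group $G$ with identity $e$ is a map $\sigma\colon G\times G\to\T$ such that
\[
\sigma(r,s)\sigma(rs,t)=\sigma(r,st)\sigma(s,t)\quad\text{and}\quad\sigma(r,e)=\sigma(e,r)=1
\]
for all $r,s,t\in G$. It is a \emph{coboundary} if $\sigma(r,s)=\beta(rs)\beta(r)^{-1}\beta(s)^{-1}$ for some $\beta\colon G\to\T$. The group of two-cocycles modulo coboundaries is $H^2(G,\T)$, and two-cocycles in the same class are called \emph{similar}.

The parameters for $G(n)$ are indexed by the set
\[
I=\{(i,j,k) : j<k \text{ and } i\leq k\}.
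\]
For a two-cocycle $\sigma$ of $G(n)$ and $(i,j,k)\in I$, define
\[
\kappa(\sigma)_{i,jk}=\sigma(u_i,v_{jk})\,\sigma(v_{jk},u_i)^{-1}.
\]
This is multiplicative in $\sigma$, and it equals $1$ on coboundaries because $u_i$ and $v_{jk}$ commute. We therefore have a homomorphism $\kappa\colon H^2(G(n),\T)\to\T^I$.

\begin{theorem}[Omland]\label{main}
For every $\lambda=(\lambda_{i,jk})\in\T^I$, the formula
\begin{equation}\label{formula}
\begin{split}
\sigma_\lambda(r,s)&=\prod_{i<j<k}\lambda_{i,jk}^{s_{jk}r_i+s_kr_{ij}}\,\lambda_{j,ik}^{s_{ik}r_j+s_k(r_ir_j-r_{ij})}\\
&\quad\cdot\prod_{j<k}\lambda_{j,jk}^{s_{jk}r_j+\frac12s_kr_j(r_j-1)}\,\lambda_{k,jk}^{r_k(s_{jk}+r_js_k)+\frac12r_js_k(s_k-1)}
\end{split}
\end{equation}
defines a two-cocycle of $G(n)$. The map $\lambda\mapsto[\sigma_\lambda]$ is an isomorphism $\T^I\to H^2(G(n),\T)$ with inverse $\kappa$. In particular,
\[
H^2(G(n),\T)\cong\T^{\frac13(n+1)n(n-1)}.
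\]
\end{theorem}

We prove this in Section~\ref{proof}.

\begin{example}
For the Heisenberg group, $I=\{(1,1,2),(2,1,2)\}$, which gives Packer's two parameters. For $G(3)$, the set $I$ contains eight of the nine triples with $j<k$, the missing one being $(3,1,2)$.
\end{example}

\begin{remark}\label{coefficients}
The proof uses no property of $\T$ except commutativity, so the theorem holds with coefficients in any abelian group on which $G(n)$ acts trivially. For $\T$, the maps $\lambda\mapsto\sigma_\lambda$ and $\sigma\mapsto\kappa(\sigma)$ are continuous with respect to pointwise convergence. The isomorphism is thus also a homeomorphism when $H^2(G(n),\T)$ has the quotient topology.
\end{remark}

\subsection{Proof of \texorpdfstring{Theorem~\ref{main}}{Theorem 2.1}}\label{proof}

The first lemma shows that $\kappa$ is surjective, and the other two that it is injective.

\begin{lems}\label{existence}
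For every $\lambda\in\T^I$, the function $\sigma_\lambda$ is a two-cocycle and $\kappa(\sigma_\lambda)=\lambda$.
\end{lems}

\begin{proof}
For arbitrary indices $i,j,k$, set
\[
c_{ijk}(r,s)=r_is_{jk}+r_{ij}s_k.
\]
This vanishes when $r=e$ or $s=e$. By \eqref{product}, both $c_{ijk}(r,s)+c_{ijk}(rs,t)$ and $c_{ijk}(r,st)+c_{ijk}(s,t)$ equal
\[
c_{ijk}(r,s)+c_{ijk}(r,t)+c_{ijk}(s,t)+r_is_jt_k,
\]
so $c_{ijk}$ is an integer-valued two-cocycle. The four exponents in \eqref{formula} are, in order,
\[
c_{ijk},\qquad c_{jik},\qquad c_{jjk},\qquad c_{kjk}+c_{jkk},
\]
where for the last one we use $r_{kj}+r_{jk}=r_jr_k$. Hence $\sigma_\lambda$ is a two-cocycle.

If $s_1=\dotsb=s_n=0$, the exponent of each $\lambda_{i,jk}$ in \eqref{formula} reduces to $r_is_{jk}$. If $r_1=\dotsb=r_n=0$, only the terms $\pm s_kr_{ij}$ with $i<j<k$ remain, and for $(r,s)=(v_{lm},u_p)$ these vanish unless $p>m$. Thus $\sigma_\lambda(u_i,v_{jk})=\lambda_{i,jk}$ and $\sigma_\lambda(v_{jk},u_i)=1$ for all $(i,j,k)\in I$.
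\end{proof}

\begin{lems}\label{relations}
Let $x_1,\dotsc,x_n$ be elements of a group. If $[x_i,[x_j,x_k]]=1$ for all $(i,j,k)\in I$, then the same holds for all $i$ and all $j<k$.
\end{lems}

\begin{proof}
The remaining case is $j<k<i$. Since $i$ is the largest of the three indices, the hypothesis says that $a=[x_j,x_i]$ and $b=[x_k,x_i]$ are central in $\langle x_j,x_k,x_i\rangle$. Central factors cancel in a commutator, so
\[
x_i[x_j,x_k]x_i^{-1}=[x_ix_jx_i^{-1},x_ix_kx_i^{-1}]=[a^{-1}x_j,b^{-1}x_k]=[x_j,x_k].\qedhere
\]
\end{proof}

\begin{lems}\label{splitting}
A two-cocycle $\sigma$ of $G(n)$ with $\kappa(\sigma)=1$ is a coboundary.
\end{lems}

\begin{proof}
The two-cocycle identity makes $\T\times G(n)$ into a group $E$ with product
\[
(z,r)(w,s)=(zw\sigma(r,s),rs).
\]
If $r$ and $s$ commute, then $[(z,r),(w,s)]=(\sigma(r,s)\sigma(s,r)^{-1},e)$. Put $x_i=(1,u_i)$. The second component of $[x_j,x_k]$ is $v_{jk}$, and therefore
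\begin{equation}\label{commutator}
[x_i,[x_j,x_k]]=(\kappa(\sigma)_{i,jk},e)\quad\text{for }(i,j,k)\in I.
\end{equation}
As $\kappa(\sigma)=1$, Lemma~\ref{relations} shows that the $x_i$ satisfy all the relations in \eqref{presentation}. So there is a homomorphism $G(n)\to E$ with $u_i\mapsto x_i$. Its second component fixes every $u_i$, hence it has the form $r\mapsto(\beta(r),r)$. Multiplicativity now reads $\beta(rs)=\beta(r)\beta(s)\sigma(r,s)$.
\end{proof}

By Lemma~\ref{splitting}, $\kappa$ is injective. By Lemma~\ref{existence} it is also surjective, with inverse $\lambda\mapsto[\sigma_\lambda]$. Finally, for each $k$ there are $k(k-1)$ pairs $(i,j)$ with $(i,j,k)\in I$, so
\[
|I|=\sum_{k=2}^nk(k-1)=\tfrac13(n+1)n(n-1).
\]
This proves Theorem~\ref{main}.\qed

\section{The representation group of \texorpdfstring{$G(n)$}{G(n)}}\label{representation}

Let $\omega(r,s)\in\Z^I$ be the vector of exponents in \eqref{formula}. In other words, $\omega$ is $\sigma_\lambda$ for the coefficient group $\Z^I$, with the standard basis as $\lambda$ (see Remark~\ref{coefficients}). Let $R(G(n))$ be the set $\Z^I\times G(n)$ with product
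\[
(a,r)(b,s)=(a+b+\omega(r,s),rs).
\]
It is conjectured in \cite[Remark~3.2]{Omland} that this group is isomorphic to $G(3,n)$, the free nilpotent group of class $3$ and rank $n$. A homological form of the statement is \cite[Proposition~2.2 and Remark~2.3]{Szymik}. The lemmas above give the isomorphism directly.

\begin{corollary}
Let $y_1,\dotsc,y_n$ be free generators of $G(3,n)$. Then $y_i\mapsto(0,u_i)$ extends to an isomorphism $\varphi\colon G(3,n)\to R(G(n))$.
\end{corollary}

\begin{proof}
The homomorphism $\varphi$ exists because $R(G(n))$, as a central extension of $G(n)$, has class at most $3$. Let $M$ be the central subgroup of $G(3,n)$ generated by the elements $[y_i,[y_j,y_k]]$ with $(i,j,k)\in I$. Lemma~\ref{relations}, applied in $G(3,n)/M$, shows together with \eqref{presentation} that $y_i\mapsto u_i$ induces an isomorphism $G(3,n)/M\to G(n)$. By Lemma~\ref{existence} and the computation \eqref{commutator}, both with coefficients in $\Z^I$, the map $\varphi$ takes the given generators of the abelian group $M$ to the standard basis of $\Z^I\times\{e\}$. So $\varphi$ maps $M$ isomorphically onto $\Z^I\times\{e\}$ and induces an isomorphism of the quotients. It is therefore an isomorphism.
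\end{proof}

\begin{remark}
In particular, the commutators $[y_i,[y_j,y_k]]$ with $(i,j,k)\in I$ form a basis for the third lower central subgroup of $G(3,n)$. This is the weight three case of the theorems of Witt \cite{Witt} and Hall \cite{Hall}. The homological approach starts from that result, whereas here it is a consequence.
\end{remark}

\end{document}
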